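\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\PSH}{\mathrm{PSH}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator*{\sups}{sup^{\ast}}
\DeclareMathOperator{\len}{len}

\begin{document}

\title[Mabuchi geometry with arbitrary prescribed singularities]{Completeness and convexity in Mabuchi geometry with arbitrary prescribed singularities}
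\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a big class $\{\theta\}$ on a compact unibranch Kähler space $X$, an arbitrary model potential $\phi$ of positive mass, and $p\geq 1$. We prove that Xia's metric $d_p$ on $\cE^p(X,\theta;[\phi])$ is complete and geodesic. For $p>1$ its modulus of convexity is exactly that of $L^p$, and for $p=2$ it is CAT(0). The proofs recover every $d_p$ from $d_1$ and use no approximation by Kähler classes. They also apply to geodesic rays, where they confirm a conjecture of Darvas.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivation}
On a compact Kähler manifold $(X,\omega)$, the $L^p$-norms of tangent vectors induce metrics $d_p$ on the space of Kähler potentials (\cite{Chen00}, \cite{Dar15}). Darvas identified the completion with the finite energy space $\cE^p(X,\omega)$ and showed that it is a geodesic space. It is CAT(0) when $p=2$ (\cite{CC02}, \cite{Dar17a}) and uniformly convex when $p>1$ (\cite{DL20}).

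Now let $\theta$ represent a big class, and let $\phi\in\PSH(X,\theta)$ be a model potential of positive mass in the sense of \cite{DDNL18a}. Xia \cite{Xia19} defined $d_p$ on the relative space $\cE^p(X,\theta;[\phi])$ as an infimum over chains of potentials. His construction leaves three problems.
\begin{enumerate}
\item Is $d_p$ complete? The main theorem of \cite{Xia19} gives \emph{local} completeness, that is, completeness of the sets $\{v:v\geq u\}$. Completeness is obtained there under an additional condition, and is not expected to hold in general.
\item Is $d_p$ geodesic? This question of Xia is recorded in \cite{Gup25}.
\item How convex is $d_p$?
\end{enumerate}
The following cases are known.
\begin{enumerate}
\item For $p=1$ the metric is complete (\cite{DDNL18b}, \cite{Tru22}, \cite{Xia19}). Geodesics in the relative $\cE^1$ are studied in \cite[Chapter~4]{Xia26}.
\item For big and nef classes and $\phi$ with minimal singularities, Di Nezza--Lu \cite{DNL20} constructed a complete geodesic $d_p$.
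\item Gupta \cite{Gup25} did the same for big classes when $\phi$ has minimal or analytic singularity type. For minimal singularities he also proved uniform convexity and, in \cite{Gup24}, Busemann convexity. These are the results closest to ours. For general $\phi$, he constructed complete metric topologies on weighted energy classes, without geodesics, in \cite{Gup23}.
\end{enumerate}
The geodesic structures in (2) and (3) come from Kähler classes by approximation. The singularity types that can be approximated by analytic ones form a proper subclass (\cite{DX22}), so a general $\phi$ calls for another method. In this paper we settle the three problems for every $\phi$ and every $p$.

\subsection{Main results}
Throughout, $X$ is a connected compact unibranch Kähler space of dimension $n\geq1$, the strongly closed smooth form $\theta$ represents a big class, and $\phi$ is a model potential of mass $V>0$. We abbreviate $\cE^p=\cE^p(X,\theta;[\phi])$.

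\subsubsection{The metric on $\cE^p$}
\begin{theorem}[=Theorem~\ref{thm:main}]\label{thm:A}
Let $p\in[1,\infty)$.
\begin{enumerate}
\item $(\cE^p,d_p,\land)$ is a complete $p$-strict rooftop metric space.
\item Psh geodesics are $d_p$-geodesics, and the distance between two of them is a convex function of time.
\item For $p>1$ there are no other geodesics, and the modulus of convexity of $\cE^p$ equals that of $L^p[0,1]$. The space $\cE^2$ is CAT(0).
\item For all $u,v\in\cE^p$,
\[
d_p(u,v)^p\leq\int_X|u-v|^p\,\theta_{u\land v}^n\leq\binom{n+p}{n}d_p(u,v)^p\,.
\]
\end{enumerate}
\end{theorem}
Both constants in (4) are attained on $\mathbb{P}^n$. For $1<p<2$, part (3) improves the modulus given by the inequalities of \cite{DL20} and \cite{Gup25}, even for Kähler classes.

Our proof does not rely on the local completeness theorem, and it includes a new proof of the triangle inequality. The argument in \cite[Section~6.2]{Xia19} uses the assertion that $\max\{\gamma,\bullet\}$ decreases the distance between ordered potentials, and Example~\ref{ex:max} shows that this assertion fails.

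\subsubsection{Spectral measures}
The starting point is that $d_1$ determines all the other metrics.
\begin{theorem}[=Theorem~\ref{thm:equal}]\label{thm:B}
For $u,v\in\cE^p$, the function $\tau\mapsto d_1(u+\tau,v)$ is convex. If $2\sigma_{u,v}$ denotes its second derivative, then
\[
d_p(u,v)^p=\int_{\R}|\lambda|^p\,\dd\sigma_{u,v}(\lambda)\,.
\]
\end{theorem}
For Kähler potentials, $\sigma_{u,v}$ is Berndtsson's measure \cite{Ber09}, the distribution of the velocity of the geodesic. Its decreasing rearrangement is Lempert's \emph{rise} \cite{Lem22}. Several properties in Sections~\ref{subsec:spec}--\ref{subsec:seg} were proved by Lempert in the Kähler case, starting from regular geodesics. The idea of recovering a spectral distribution from the volumes of truncations appears in the work of Chen--Maclean \cite{CM15} on graded norms. We derive these properties from four axioms on the rooftop operator and the energy, following the axiomatic point of view of \cite[Section~5]{Xia19}.

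\subsubsection{Comparison with $L^p$}
The convexity statements come from the following theorem, which is the main new construction of the paper.
\begin{theorem}[=Theorem~\ref{thm:log}+Lemma~\ref{lma:CT}, applied to $\cE^1$]\label{thm:C}
Let $(u_t)_{t\in[0,1]}$ be a psh geodesic in $\cE^1$ and let $s\in(0,1)$. There are a finite measure space $\Omega$ and an increasing map $L:\cE^1\to L^1(\Omega)$ such that $t\mapsto L(u_t)$ is affine and
\[
\|L(v)-L(w)\|_{L^p}\leq d_p(v,w)\,,\qquad p\geq1,\quad v,w\in\cE^p\,.
\]
Equality holds if $v=u_s$, and also if $v$ and $w$ both lie on the geodesic.
\end{theorem}
The map $L$ replaces the inverse of the exponential map at a potential that has no regularity. It is modelled on the retraction of an affine building onto an apartment. For buildings and retractions in the language of modular lattices, see \cite{CCHO20} and \cite{Hir18}. The lattice $\cE^1$ is not discrete and its energy is not modular, and we use the existence of geodesics instead.

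\subsubsection{The space of geodesic rays}
Let $\cR^p$ be the space of psh geodesic rays in $\cE^p$ starting at $\phi$, with the chordal metric. We write $\ell+c$ for the ray $(\ell_t+ct)_t$.
\begin{theorem}[=Corollary~\ref{cor:rays}+Theorem~\ref{thm:approx}]\label{thm:D}
The space $(\cR^p,d_p,\land)$ is a complete geodesic $p$-strict rooftop metric space, uniformly convex if $p>1$. A geodesic $(\ell^s)_{s\in[0,1]}$ from $\ell^0$ to $\ell^1$ is given by the smallest rays satisfying
\[
\ell^s\geq\ell^0\land(\ell^1-\tau)+s\tau\quad\text{for all }\tau\in\R\,.
\]
If $X$ is smooth, $\theta$ is Kähler, $\phi=0$ and $\ell^0,\ell^1$ are bounded approximable rays, then every $\ell^s$ is approximable.
\end{theorem}
For minimal singularities, $\cR^p$ is known to be complete and geodesic (\cite{DL20}, \cite{Gup24}). The extremal description answers \cite[Question~4.2]{Dar26}, and the last assertion is \cite[Conjecture~4.3]{Dar26}.

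\subsection{Structure of the paper}
Section~\ref{sec:pps} contains the pluripotential estimates.

Section~\ref{sec:roof} develops the abstract theory and can be read independently.

Section~\ref{sec:metric} identifies the abstract metric with $d_p$ and proves Theorem~\ref{thm:A}.

Section~\ref{sec:rays} treats geodesic rays.

\subsection{Conventions}
The measure $\theta_u^n$ is the non-pluripolar product of \cite{BEGZ10}, with $\dd\dd^c=\frac{\mathrm i}{2\pi}\partial\bar\partial$. The largest $\theta$-psh function below $u$ and $v$ is $u\land v$, and $u\land v+c$ means $(u\land v)+c$. The symbol $\sups$ denotes the usc regularized supremum. Monotonicity is non-strict unless stated otherwise. We put $a_+=\max\{a,0\}$ and $\binom{n+p}{n}=\prod_{j=1}^n(1+p/j)$. The \emph{law} of a function on a measure space is the push-forward of the measure.

On $[0,\infty)$, let $\kappa_1=\delta_0$, and let $\kappa_p=p(p-1)\tau^{p-2}\,\dd\tau$ for $p>1$. Then
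\begin{equation}\label{eq:kappa}
\int(\lambda-\tau)_+\,\dd\kappa_p(\tau)=\lambda_+^p\quad(\lambda\in\R)\,,\qquad\kappa_p([0,a))=pa^{p-1}\quad(a>0)\,.
\end{equation}

\section{Potentials with prescribed singularities}\label{sec:pps}

Pull-back to a Kähler resolution of $X$ is a bijection on $\theta$-psh functions. It respects rooftops, Monge--Ampère measures, model potentials and subgeodesics (\cite[Sections~3.4 and~3.5]{Xia19}). We therefore assume from now on that $X$ is a connected compact Kähler manifold.

\subsection{The space \texorpdfstring{$\cE^1$}{E1}}
For $u\in\PSH(X,\theta)$, let $P[u]$ be the regularized supremum of all $\theta$-psh $w\leq0$ such that $w\leq u+C$ for some $C$. Our assumptions are $P[\phi]=\phi$ and $V=\int_X\theta_\phi^n>0$. By definition,
\[
\cE^p=\left\{u\in\PSH(X,\theta):u\leq\phi+C\text{ for some }C,\ \int_X\theta_u^n=V,\ \int_X|u-\phi|^p\,\theta_u^n<\infty\right\}.
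\]
Let $E:\cE^1\to\R$ be the relative Monge--Ampère energy,
\[
E(u)=\frac1{n+1}\sum_{j=0}^n\int_X(u-\phi)\,\theta_u^j\wedge\theta_\phi^{n-j}\,.
\]
We use the following known facts. See \cite[Lemma~3.7 and Section~4.2]{DDNL18a}, \cite[Section~5.1]{DDNL23} and \cite[Section~2 and Theorem~A]{Tru22}. For big classes and general $\phi$, see also \cite[Section~4]{Xia19} and \cite[Chapters~3 and~4]{Xia26}.

\begin{theorem}\label{thm:known}
Let $u,v\in\cE^1$.
\begin{enumerate}
\item Every $\theta$-psh $w$ with $u\leq w\leq\phi+C$ lies in $\cE^1$. We have $E(u+c)=E(u)+cV$, and $E(u_j)\to E(u)$ if $u_j\in\cE^1$ increases to $u$ almost everywhere.
\item If $u\leq v$, then $\int_X(v-u)\,\theta_v^n\leq E(v)-E(u)\leq\int_X(v-u)\,\theta_u^n<\infty$.
\item $u\land v\in\cE^1$ and $\theta_{u\land v}^n\leq\mathbf 1_{\{u\land v=u\}}\theta_u^n+\mathbf 1_{\{u\land v=v\}}\theta_v^n$.
\item $d_1(u,v)=E(u)+E(v)-2E(u\land v)$ is a complete metric on $\cE^1$.
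\end{enumerate}
\end{theorem}

We also use that the non-pluripolar product is multilinear and local in the plurifine topology (\cite[Proposition~1.4]{BEGZ10}). A curve $(\psi_t)_{t\in I}$ on an open interval is a \emph{subgeodesic} if $(x,\zeta)\mapsto\psi_{\operatorname{Re}\zeta}(x)$ is psh with respect to the pull-back of $\theta$. In that case, by Kiselman's minimum principle \cite{Kis78}, $\inf_{t\in I}(\psi_t-t\tau)$ is $\theta$-psh or identically $-\infty$ for each $\tau\in\R$.

\subsection{Energy estimates}
For $u,v\in\cE^1$ and $\tau\in\R$, set
\[
F_p(u,v)\coloneqq\int_X|u-v|^p\,\theta_{u\land v}^n\in[0,\infty]\,,\qquad H_{u,v}(\tau)\coloneqq E(v)-E\bigl(v\land(u+\tau)\bigr)\,.
\]

\begin{lemma}\label{lma:F}
Let $u,v,w\in\cE^1$.
\begin{enumerate}
\item $F_p(u\land v,v)\leq\int_X(v-u)_+^p\,\theta_u^n$.
\item $F_p(u,v)=F_p(u\land v,u)+F_p(u\land v,v)$. If $u\leq v$, then $F_p(u\land w,v\land w)\leq F_p(u,v)$.
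\item $\int_X(v-u-\tau)_+\,\theta_v^n\leq H_{u,v}(\tau)\leq\int_X(v-u-\tau)_+\,\theta_u^n<\infty$.
\end{enumerate}
\end{lemma}
Part (2) is in \cite[Section~4.4]{Xia19}.
\begin{proof}
(1) Integrate $(v-u\land v)^p$ against the inequality of Theorem~\ref{thm:known}(3).

(2) The equality holds because $u\land v=\min\{u,v\}$ almost everywhere for $\theta_{u\land v}^n$. For the inequality, apply (1) to $u$ and $v\land w$.

(3) Put $q=v\land(u+\tau)$, so that $v-q\geq(v-u-\tau)_+$. Apply Theorem~\ref{thm:known}(2) to $q\leq v$, and use (1) for the upper bound. Finiteness is Theorem~\ref{thm:known}(2) for $u\leq\max\{u,v-\tau\}$.
\end{proof}

The rooftop operator decreases $d_1$. The next lemma adds a remainder term, which will give the sharp constant in Theorem~\ref{thm:A}.

\begin{lemma}\label{lma:contr}
Let $u,v,w\in\cE^1$ with $u\leq v$, and put $f=v-u$. Then
\[
E(v\land w)-E(u\land w)\leq E(v)-E(u)-\int_0^1(1-s)^n\int_{\{u+sf>w\}}f\,\theta_u^n\,\dd s\,.
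\]
\end{lemma}
\begin{proof}
Let $a_s=(1-s)u+sv\in\cE^1$ and $g(s)=\int_{\{a_s>w\}}f\,\theta_u^n$. The function $g$ is bounded and increasing. Let $h=1/N$ and $s\in\{0,h,\dots,1-h\}$. Apply Lemma~\ref{lma:F}(3) to $a_s$ and $a_{s+h}\land w$ with $\tau=0$, and use $\theta_{a_s}^n\geq(1-s)^n\theta_u^n$:
\[
E(a_{s+h}\land w)-E(a_s\land w)\leq h\int_{\{a_s\leq w\}}f\,\theta_{a_s}^n\leq h\int_Xf\,\theta_{a_s}^n-h(1-s)^ng(s)\,.
\]
For $s\geq h$, Theorem~\ref{thm:known}(2) gives $h\int_Xf\,\theta_{a_s}^n\leq E(a_s)-E(a_{s-h})$. Summing over $s$, we get
\[
E(v\land w)-E(u\land w)\leq h\int_Xf\,\theta_u^n+E(v)-E(u)-h\sum_s(1-s)^ng(s)\,.
\]
Let $N\to\infty$.
\end{proof}

\subsection{Subgeodesics}
We work with subgeodesics that are smooth in time, however singular they are on $X$.

\begin{lemma}\label{lma:sub}
Let $a_1,\dots,a_N\in\cE^1$, $\tau_1,\dots,\tau_N\in\R$ and $k>0$. Define
\begin{equation}\label{eq:z}
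z_t=\frac1k\log\sum_{j=1}^Ne^{k(a_j+t\tau_j)}\in\cE^1\,,\quad t\in\R\,.
\end{equation}
Then for all $t,h,\tau\in\R$,
\begin{equation}\label{eq:speed}
\int_X(h\dot z_t-\tau)_+\,\theta_{z_t}^n\leq H_{z_t,z_{t+h}}(\tau)\,.
\end{equation}
Moreover, $t\mapsto E(z_t)$ is convex.
\end{lemma}
\begin{proof}
Replacing $a_j$ by $a_j+t\tau_j$ and $\tau_j$ by $h\tau_j$, we may assume that $t=0$ and $h=1$. Let $M=\max_j|\tau_j|$ and $H=H_{z_0,z_1}$. The curve $(z_t)$ is a subgeodesic whose members have a common polar set $Z$. Outside $Z$ it is smooth and convex in $t$, and $|\dot z_t|\leq M$. For $c\in\R$, the set
\[
U_c\coloneqq\{\dot z_0>c\}\setminus Z=\bigcup_{r\in\mathbb Q_{>0}}\{z_{-r}+rc<z_0\}
\]
is plurifine open. The $\theta$-psh function $\inf_{0<t<1}(z_t-tc)$ lies below $z_0$ and $z_1-c$, and it equals $z_0$ on $U_c$ by convexity. Hence $Q_c\coloneqq z_1\land(z_0+c)$ equals $z_0+c$ on $U_c$ (compare \cite[Lemma~3.17]{Dar19}). By locality, $\theta_{Q_c}^n=\theta_{z_0}^n$ on $U_c$.

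If $b<c$, then $Q_b\leq Q_c$ and $Q_b\leq z_0+b$, so
\[
H(b)-H(c)=E(Q_c)-E(Q_b)\geq\int_X(Q_c-Q_b)\,\theta_{Q_c}^n\geq(c-b)\,\theta_{z_0}^n(U_c)\,.
\]
Since $H\geq0$, summing along $\tau,\tau+\epsilon,\tau+2\epsilon,\dots$ gives
\[
H(\tau)\geq\epsilon\sum_{j\geq1}\theta_{z_0}^n(U_{\tau+j\epsilon})\geq\int_X(\dot z_0-\tau-\epsilon)_+\,\theta_{z_0}^n\,.
\]
Letting $\epsilon\to0$ proves \eqref{eq:speed}.

For $\tau=-M$ we have $z_0+\tau\leq z_1$, and \eqref{eq:speed} becomes $\int_X\dot z_0\,\theta_{z_0}^n\leq E(z_1)-E(z_0)$. In the original variables,
\[
E(z_{t+h})\geq E(z_t)+h\int_X\dot z_t\,\theta_{z_t}^n\,,\quad t,h\in\R\,.
\]
A function with a supporting line at every point is convex.
\end{proof}

The \emph{psh geodesic} from $u_0$ to $u_1$ is the largest subgeodesic $(u_t)_{0<t<1}$ whose upper limits at $0$ and $1$ are at most $u_0$ and $u_1$. Formula \eqref{eq:geod} below goes back to \cite{DR16}. The energy along relative geodesics is also studied in \cite[Chapter~4]{Xia26}; we include a short proof of what we need.

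\begin{proposition}\label{prop:geod}
Let $u_0,u_1\in\cE^1$ and $q_\tau=u_0\land(u_1-\tau)$. The psh geodesic is given by
\begin{equation}\label{eq:geod}
u_t=\sups_{\tau\in\R}\,(q_\tau+t\tau)\,,\quad0<t<1\,.
\end{equation}
It lies in $\cE^1$, and $E(u_t)\leq(1-t)E(u_0)+tE(u_1)$.
\end{proposition}
\begin{proof}
Each $(q_\tau+t\tau)_t$ is a competing subgeodesic, which gives one inequality in \eqref{eq:geod}. Kiselman's principle gives $\inf_t(u_t-t\tau)\leq q_\tau$, and Legendre duality in $t$ gives the other inequality. Since $q_0\leq u_t\leq(1-t)u_0+tu_1$, we have $u_t\in\cE^1$.

The map $\tau\mapsto q_\tau+t\tau$ is $1$-Lipschitz for the uniform distance. So in \eqref{eq:geod} we may let $\tau$ run through an enumeration $(\tau_j)$ of $\mathbb Q$. The function $w_t^N=\max_{j\leq N}(q_{\tau_j}+t\tau_j)$ is a uniform limit of functions \eqref{eq:z} as $k\to\infty$, so $E(w_t^N)$ is convex in $t$. As $w_0^N\leq u_0$ and $w_1^N\leq u_1$, we get $E(w_t^N)\leq(1-t)E(u_0)+tE(u_1)$. Let $N\to\infty$ and use Theorem~\ref{thm:known}(1).
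\end{proof}

\section{Rooftop structures with energy}\label{sec:roof}

We use the terminology of \cite[Section~5]{Xia19}. A \emph{pre-rooftop structure} on a set is a commutative, associative and idempotent operation $\land$. It is the greatest lower bound for the order defined by $x\leq y\Leftrightarrow x\land y=x$. Together with a metric $d$, it forms a \emph{$p$-strict rooftop metric space} if
\[
d(x\land z,y\land z)\leq d(x,y)\,,\qquad d(x,y)^p=d(x,x\land y)^p+d(y,x\land y)^p\,.
\]

\begin{definition}\label{def:ers}
An \emph{energy rooftop space} of mass $V>0$ is a set $S$ with a pre-rooftop structure $\land$, an action $x\mapsto x+c$ of $\R$ and a function $E:S\to\R$, subject to the following axioms.
\begin{enumerate}[label=\textbf{R.\arabic*},ref=R.\arabic*]
\item\label{R1} $(x\land y)+c=(x+c)\land(y+c)$, and $x\leq x+c$ if $c\geq0$.
\item\label{R2} $E$ is strictly increasing, and $E(x+c)=E(x)+cV$.
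\item\label{R3} If $x\leq y$, then $E(y\land z)-E(x\land z)\leq E(y)-E(x)$.
\item\label{R4} $H_{x,y}(\tau)\coloneqq E(y)-E(y\land(x+\tau))$ tends to $0$ as $\tau\to\infty$.
\end{enumerate}
\end{definition}
Fix such a space for the rest of this section. If $x\leq y$, then
\begin{equation}\label{eq:super}
z\mapsto E(y\land z)-E(x\land z)\quad\text{is increasing}.
\end{equation}
Indeed, for $z\leq z'$, apply \ref{R3} to $x\land z'\leq y\land z'$ and $z$.

\subsection{Spectral measures}\label{subsec:spec}
\begin{lemma}\label{lma:sigma}
For $x,y\in S$, there is a unique positive measure $\sigma_{x,y}$ on $\R$ such that
\[
H_{x,y}(\tau)=\int_\R(\lambda-\tau)_+\,\dd\sigma_{x,y}(\lambda)\,,\quad\tau\in\R\,.
\]
It has mass $V$ and finite first moment, and $\int\lambda\,\dd\sigma_{x,y}=E(y)-E(x)$. The measure $\sigma_{y,x}$ is the image of $\sigma_{x,y}$ under $\lambda\mapsto-\lambda$.
\end{lemma}
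\begin{proof}
For $h>0$, Axioms~\ref{R1} and \ref{R2} give
\begin{equation}\label{eq:diff}
H_{x,y}(\tau)-H_{x,y}(\tau+h)=E\bigl((y-\tau)\land(x+h)\bigr)-E\bigl((y-\tau)\land x\bigr)\,.
\end{equation}
The right-hand side lies in $[0,hV]$ by \ref{R3}, and it decreases in $\tau$ by \eqref{eq:super}. So $H_{x,y}$ is Lipschitz and convex. By \ref{R4}, the finite measure $\sigma_{x,y}=H_{x,y}''$ is the unique one with the stated property. Next,
\[
H_{x,y}(\tau)-H_{y,x}(-\tau)=E(y)-E(x)-\tau V\,.
\]
Differentiating twice gives the reflection property. Hence $H_{y,x}(-\tau)=\int(\tau-\lambda)_+\,\dd\sigma_{x,y}$, and the first moment is finite. The last display now reads $\int(\lambda-\tau)\,\dd\sigma_{x,y}=E(y)-E(x)-\tau V$ for all $\tau$.
\end{proof}

We call $\sigma_{x,y}$ the \emph{spectral measure}. For $r\in(0,V)$, put
\[
\rho_{x,y}(r)\coloneqq\sup\{\tau:\sigma_{x,y}((\tau,\infty))>r\}\,.
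\]
This is the unique decreasing right-continuous function on $(0,V)$ with law $\sigma_{x,y}$.

\begin{proposition}\label{prop:rho}
Let $x,y,z\in S$ and $a,b\in\R$.
\begin{enumerate}
\item $\rho_{x,x}=0$, $\rho_{x+a,y+b}=\rho_{x,y}+b-a$ and $\int_0^V\rho_{x,y}=E(y)-E(x)$.
\item If $y\leq z$, then $\rho_{x,y}\leq\rho_{x,z}$.
\item $\rho_{x\land y,y}=\max\{\rho_{x,y},0\}$ and $\rho_{x,x\land y}=\min\{\rho_{x,y},0\}$.
\item $H_{x,z}(a+b)\leq H_{x,y}(a)+H_{y,z}(b)$.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) This follows from the definitions and Lemma~\ref{lma:sigma}.

(2) By \eqref{eq:super}, the quantity \eqref{eq:diff} increases with $y$. Dividing by $h$ and letting $h\to0$, we see that $\sigma_{x,y}((\tau,\infty))$ increases with $y$.

(3) The value $H_{x\land y,y}(\tau)$ is $H_{x,y}(\tau)$ for $\tau\geq0$, and $H_{x,y}(0)-\tau V$ for $\tau\leq0$. In both cases it equals $\int(\lambda_+-\tau)_+\,\dd\sigma_{x,y}$. This proves the first identity. The second follows by exchanging $x$ and $y$ and reflecting.

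(4) After translating $x$ and $y$, we may assume that $a=b=0$. Then
\[
H_{x,z}(0)\leq\bigl(E(z)-E(z\land y)\bigr)+\bigl(E(z\land y)-E(z\land y\land x)\bigr)\,,
\]
and the last bracket is at most $E(y)-E(y\land x)$ by \ref{R3}.
\end{proof}

\subsection{The metrics \texorpdfstring{$D_p$}{Dp}}
Define $D_p(x,y)\coloneqq\|\rho_{x,y}\|_{L^p(0,V)}\in[0,\infty]$. By \eqref{eq:kappa},
\begin{equation}\label{eq:Dp}
D_p(x,y)^p=\int\bigl(H_{x,y}+H_{y,x}\bigr)\,\dd\kappa_p\,.
\end{equation}
In particular, $D_1(x,y)=E(x)+E(y)-2E(x\land y)$.

\begin{definition}
A \emph{logarithm at $x\in S$} is an increasing map $L:S\to L^1(\Omega,\mu)$, for some measure space $(\Omega,\mu)$, such that $L(y+c)=L(y)+c$ and $L(y)$ has law $\sigma_{x,y}$ for all $y\in S$ and $c\in\R$.
\end{definition}
By Proposition~\ref{prop:rho}, the map $y\mapsto\rho_{x,y}$ is a logarithm at $x$. The next proof is the argument of Crandall--Tartar \cite{CT80}.

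\begin{lemma}\label{lma:CT}
If $L$ is a logarithm at $x$, then $\|L(z)-L(y)\|_{L^p}\leq D_p(y,z)$ for all $y,z\in S$, with equality if $y=x$.
\end{lemma}
\begin{proof}
Let $w=z\land(y+\tau)$. Then $L(w)\leq\min\{L(z),L(y)+\tau\}$, so
\[
\int_\Omega(L(z)-L(y)-\tau)_+\,\dd\mu\leq\int_\Omega(L(z)-L(w))\,\dd\mu=E(z)-E(w)=H_{y,z}(\tau)\,.
\]
Add the same inequality with $y$ and $z$ exchanged, and integrate against $\kappa_p$. The equality case holds because $L(x)=0$.
\end{proof}

Fix a base point $o\in S$ and set $S^p\coloneqq\{x\in S:D_p(o,x)<\infty\}$. Note that $S^1=S$.

\begin{theorem}\label{thm:abstract}
$(S^p,D_p,\land)$ is a $p$-strict rooftop metric space. It is complete if $(S,D_1)$ is complete.
\end{theorem}
\begin{proof}
Symmetry follows from Lemma~\ref{lma:sigma}. Lemma~\ref{lma:CT} gives
\begin{equation}\label{eq:lidskii}
\|\rho_{x,z}-\rho_{x,y}\|_{L^p}\leq D_p(y,z)\,,
\end{equation}
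and the triangle inequality follows. By Hölder's inequality, $D_1\leq V^{1-1/p}D_p$. If $D_1(x,y)=0$, then $x=x\land y=y$ by \ref{R2}. So $D_p$ is a metric on $S^p$.

Proposition~\ref{prop:rho}(3) gives the Pythagorean formula, so $S^p$ is stable under $\land$. For $\tau\geq0$, Axiom~\ref{R3} gives
\[
H_{x\land z,y\land z}(\tau)=E(y\land z)-E\bigl(y\land(x+\tau)\land z\bigr)\leq H_{x,y}(\tau)\,.
\]
By \eqref{eq:Dp}, $D_p(x\land z,y\land z)\leq D_p(x,y)$.

Suppose that $D_1$ is complete, and let $(x_j)$ be a Cauchy sequence in $S^p$. It has a $D_1$-limit $x\in S$. By \eqref{eq:lidskii}, $\rho_{x_i,x_j}\to\rho_{x_i,x}$ in $L^1$ as $j\to\infty$. Fatou's lemma gives $D_p(x_i,x)\leq\varliminf_jD_p(x_i,x_j)$. Hence $x\in S^p$ and $D_p(x_i,x)\to0$.
\end{proof}

\subsection{Segments}\label{subsec:seg}
\begin{definition}
Let $x_0,x_1\in S$ and $t\in[0,1]$. A \emph{$t$-mean} of $(x_0,x_1)$ is an element $z\in S$ such that $E(z)\leq(1-t)E(x_0)+tE(x_1)$ and
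\begin{equation}\label{eq:mean}
z\geq x_0\land(x_1-\tau)+t\tau\quad\text{for all }\tau\in\R\,.
\end{equation}
We say that $S$ \emph{has means} if a $t$-mean exists for all $x_0$, $x_1$ and $t$.
\end{definition}
From here to the end of the section, we assume that $S$ has means. Observe that $x_0$ is a $0$-mean, that $x_1$ is a $1$-mean, and that every mean lies above $x_0\land x_1$.

\begin{proposition}\label{prop:seg}
Let $x_0,x_1\in S$.
\begin{enumerate}
\item The $t$-mean $x_t$ is the least element satisfying \eqref{eq:mean}. In particular, it is unique and increases with $x_0$ and $x_1$. The function $t\mapsto E(x_t)$ is affine.
\item For $r,t,\alpha\in[0,1]$ and $a,b\in\R$, the $\alpha$-mean of $(x_r+a,x_t+b)$ is $x_{(1-\alpha)r+\alpha t}+(1-\alpha)a+\alpha b$.
\item $\rho_{x_r,x_t}=(t-r)\rho_{x_0,x_1}$ for $r\leq t$. Hence $D_p(x_r,x_t)=(t-r)D_p(x_0,x_1)$.
\item If $x_0,x_1,y_0,y_1\in S^p$, then $t\mapsto D_p(x_t,y_t)$ is convex.
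\end{enumerate}
\end{proposition}
We call $(x_t)_{t\in[0,1]}$ the \emph{segment} from $x_0$ to $x_1$.
\begin{proof}
Write $\rho=\rho_{x_0,x_1}$ and $q_\tau=x_0\land(x_1-\tau)$.

(1) Let $z$ satisfy \eqref{eq:mean}. By Proposition~\ref{prop:rho}, $\rho_{x_0,z}(r)\geq\min\{\rho(r)-\tau,0\}+t\tau$ for all $r$ and $\tau$. Taking $\tau=\rho(r)$ gives $\rho_{x_0,z}\geq t\rho$. Integrating, we get $E(z)\geq(1-t)E(x_0)+tE(x_1)$. For a mean $x_t$ this must be an equality, so
\begin{equation}\label{eq:rhot}
\rho_{x_0,x_t}=t\rho\,.
\end{equation}
The element $z\land x_t$ also satisfies \eqref{eq:mean}. Thus $E(z\land x_t)\geq E(x_t)$, and $z\geq x_t$ by \ref{R2}.

(2) Shifting $\tau$ in \eqref{eq:mean} reduces the claim to $a=b=0$. Let $z$ be the $\alpha$-mean of $(x_r,x_t)$ and let $s=(1-\alpha)r+\alpha t$. Then $E(z)=E(x_s)$, and for each $\tau$,
\[
z\geq x_r\land\bigl(x_t-(t-r)\tau\bigr)+\alpha(t-r)\tau\geq q_\tau+r\tau+\alpha(t-r)\tau=q_\tau+s\tau\,.
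\]
So $z$ is the $s$-mean of $(x_0,x_1)$.

(3) We may assume that $r<1$. By (2), $x_r$ is the $(1-r)$-mean of $(x_1,x_0)$. So \eqref{eq:rhot} and reflection give $\rho_{x_r,x_1}=(1-r)\rho$. Also, $x_t$ is the $\frac{t-r}{1-r}$-mean of $(x_r,x_1)$. Apply \eqref{eq:rhot} again.

(4) Let $(w_t)$ be the segment from $y_0\land(x_0+a)$ to $y_1\land(x_1+b)$. By (1) and (2), we have $w_t\leq y_t\land(x_t+(1-t)a+tb)$. Since $E$ is affine along segments,
\[
H_{x_t,y_t}\bigl((1-t)a+tb\bigr)\leq(1-t)H_{x_0,y_0}(a)+tH_{x_1,y_1}(b)\,.
\]
For $0<r<V$ we have $\int_0^r\rho_{x,y}=\min_\tau(H_{x,y}(\tau)+r\tau)$. Therefore
\[
\int_0^r\rho_{x_t,y_t}\leq\int_0^r\bigl((1-t)\rho_{x_0,y_0}+t\rho_{x_1,y_1}\bigr)\,,
\]
and the two sides agree for $r=V$. Both integrands are decreasing. The Hardy--Littlewood--Pólya majorization inequality and Minkowski's inequality now give $D_p(x_t,y_t)\leq(1-t)D_p(x_0,y_0)+tD_p(x_1,y_1)$. By (2), the same holds on every subinterval.
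\end{proof}

\subsection{Flats}
Fix a segment $(x_t)$ and write $\sigma=\sigma_{x_0,x_1}$. Let $\mathcal C$ be the set of concave piecewise affine functions on $\R$ with finitely many pieces and slopes in $[0,1]$. For $f\in\mathcal C$, written as a finite minimum $f(\lambda)=\min_j(t_j\lambda+a_j)$ with $t_j\in[0,1]$, put
\[
x_f\coloneqq\bigwedge_j(x_{t_j}+a_j)\,.
\]
These points play the role of an apartment containing the segment. For ample line bundles, related flats were constructed by Reboulet--Witt Nyström \cite{RebWN}.

\begin{proposition}\label{prop:flat}
The element $x_f$ depends only on $f$. For $f,g\in\mathcal C$ and $c\in\R$,
\[
x_{\min\{f,g\}}=x_f\land x_g\,,\qquad x_{f+c}=x_f+c\,,\qquad E(x_f)=E(x_0)+\int f\,\dd\sigma\,.
\]
Moreover, $D_p(x_f,x_g)=\|f-g\|_{L^p(\sigma)}$.
\end{proposition}
\begin{proof}
Let $l_j(\lambda)=t_j\lambda+a_j$, with $t_1<\dots<t_N$, be the affine pieces of $f$. They occur in every representation of $f$. Put $B_j=x_{t_j}+a_j$. Suppose that $t\lambda+a\geq f(\lambda)$ for all $\lambda$. Then $t_1\leq t\leq t_N$. If $t=t_j$, then $a\geq a_j$. Otherwise $t=(1-\alpha)t_j+\alpha t_{j+1}$ for some $j$ and $\alpha\in(0,1)$. Evaluating at the corner where $l_j=l_{j+1}=f$ gives $a\geq(1-\alpha)a_j+\alpha a_{j+1}$, so $x_t+a\geq B_j\land B_{j+1}$ by Proposition~\ref{prop:seg}(2). Thus redundant terms do not affect $x_f$. The first two identities follow.

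By Propositions~\ref{prop:rho}(2) and \ref{prop:seg}(3), $\rho_{x_0,x_f}\leq f\circ\rho_{x_0,x_1}$. Hence $E(x_f)\leq E(x_0)+\int f\,\dd\sigma$. We prove the reverse inequality by induction on $N$, the case $N=1$ being clear. Let $f_1=\min_{j<N}l_j$. To the left of the corner between $l_N$ and $l_{N-1}$, we have $f=l_N$ and $f_1=l_{N-1}$. To its right, $f=f_1$. So $f_1-f=(l_{N-1}-l_N)_+$. Since $x_{f_1}\leq B_{N-1}$, Axiom~\ref{R3} and Proposition~\ref{prop:seg}(3) give
\[
E(x_{f_1})-E(x_f)\leq E(B_{N-1})-E(B_{N-1}\land B_N)=\int(l_{N-1}-l_N)_+\,\dd\sigma=\int(f_1-f)\,\dd\sigma\,.
\]
This completes the induction. The three identities give $H_{x_f,x_g}(\tau)=\int(g-f-\tau)_+\,\dd\sigma$, and the last claim follows from \eqref{eq:Dp}.
\end{proof}

\subsection{Logarithms adapted to a segment}
The logarithm $y\mapsto\rho_{x_s,y}$ takes values in decreasing functions, so in general it folds the segment at $x_s$. We construct one that keeps the segment straight.

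\begin{theorem}\label{thm:log}
Let $(x_t)$ be a segment and $s\in(0,1)$. There are a logarithm $L:S\to L^1(\Omega,\mu)$ at $x_s$ and a function $\eta$ on $\Omega$ with law $\sigma_{x_0,x_1}$ such that
\[
L(x_t)=(t-s)\eta\,,\quad t\in[0,1]\,.
\]
\end{theorem}
\begin{proof}
Write $\sigma=\sigma_{x_0,x_1}$. In Steps 1--3 we fix an integer $k\geq2$.

\textbf{Step 1}. We construct a short chain near $x_s$.

Let $\lambda_1<\dots<\lambda_N$ be the points of $k^{-1}\mathbb Z\cap[-k,k]$. Let $b_i$ be the continuous function with $b_i(\lambda_j)=\delta_{ij}$ that is affine between consecutive nodes and constant on $(-\infty,-k]$ and on $[k,\infty)$. Then $b_i\geq0$ and $\sum_ib_i=1$. Set $V_i=\int b_i\,\dd\sigma$ and
\[
g_0(\lambda)=-\epsilon\sum_{j=1}^N|\lambda-\lambda_j|\,,\qquad g_i=g_0+c\,(b_1+\dots+b_i)\,.
\]
The slope of $g_0$ drops by $2\epsilon$ at each node. We can therefore choose first $\epsilon>0$ and then $c\in(0,1/k)$ so small that each $g_i$ is concave with slopes in $[-s,1-s]$, and
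\[
|g_i|\leq1/k\ \text{ on }[-k,k]\,,\qquad\int|g_0|\,\dd\sigma\leq1/k\,.
\]
Let $A_i=x_{f_i}$, where $f_i(\lambda)=s\lambda+g_i(\lambda)$. By Proposition~\ref{prop:flat},
\[
A_0\leq A_1\leq\dots\leq A_N=A_0+c\,,\qquad E(A_i)-E(A_{i-1})=cV_i\,,\qquad D_1(A_0,x_s)\leq1/k\,.
\]

\textbf{Step 2}. We define an approximate logarithm.

For $y\in S$, $a\in\R$ and $1\leq i\leq N$, put
\[
T_i(y,a)\coloneqq\frac1c\Bigl(E\bigl((y-a)\land A_i\bigr)-E\bigl((y-a)\land A_{i-1}\bigr)\Bigr)\geq0\,.
\]
By \eqref{eq:super}, this increases with $y$ and decreases with $a$. Since $E((y-a)\land A_i)=E(A_i)-H_{y,A_i}(-a)$, it is continuous in $a$ and tends to $V_i$ as $a\to-\infty$. By \eqref{eq:diff},
\begin{equation}\label{eq:sumT}
\sum_{i=1}^NT_i(y,a)=\frac1c\int_a^{a+c}\sigma_{A_0,y}((\tau,\infty))\,\dd\tau\,.
\end{equation}
In particular, $T_i(y,a)\to0$ as $a\to\infty$.

Let $\Omega_k$ be the disjoint union of the intervals $I_i=(0,V_i)$, with Lebesgue measure. Its mass is $V$. Define
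\[
L_k(y)(r)\coloneqq\sup\{a:T_i(y,a)>r\}\in\R\,,\quad r\in I_i\,.
\]
Then $L_k$ is increasing in $y$ and commutes with the addition of constants. The set $\{L_k(y)>a\}\cap I_i$ has measure $T_i(y,a)$. By \eqref{eq:sumT}, the law of $L_k(y)$ is the convolution of $\sigma_{A_0,y}$ with the uniform probability measure on $[-c,0]$. By \eqref{eq:lidskii}, $\|\rho_{y,A_0}-\rho_{y,x_s}\|_{L^1}\leq1/k$. Hence the law of $L_k(y)$ converges weakly to $\sigma_{x_s,y}$ as $k\to\infty$.

\textbf{Step 3}. We compute $L_k$ on the segment.

By Proposition~\ref{prop:flat},
\[
T_i(x_t,a)=\frac1c\int\Bigl(\min\{(t-s)\lambda-a,g_i(\lambda)\}-\min\{(t-s)\lambda-a,g_{i-1}(\lambda)\}\Bigr)\,\dd\sigma(\lambda)\,.
\]
Let $1<i<N$. The integrand vanishes outside $[\lambda_{i-1},\lambda_{i+1}]$. On this interval, $|\lambda-\lambda_i|$, $|g_i|$ and $|g_{i-1}|$ are at most $1/k$. So $T_i(x_t,a)=V_i$ if $a\leq(t-s)\lambda_i-2/k$, and $T_i(x_t,a)=0$ if $a\geq(t-s)\lambda_i+2/k$. Let $\eta_k$ be the function equal to $\lambda_i$ on $I_i$. Then
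\begin{equation}\label{eq:straight}
|L_k(x_t)-(t-s)\eta_k|\leq2/k\quad\text{outside }I_1\cup I_N\,.
\end{equation}
As $k\to\infty$, we have $V_1+V_N\leq\sigma(\{|\lambda|\geq k-1\})\to0$, and the law $\sum_iV_i\delta_{\lambda_i}$ of $\eta_k$ converges weakly to $\sigma$.

\textbf{Step 4}. We pass to the limit.

Fix a free ultrafilter on $\mathbb N$. For a finite set $J\subseteq S$, the joint laws of $(\eta_k,(L_k(y))_{y\in J})$ form a tight sequence, because each marginal converges. So they have a weak limit along the ultrafilter. These limits have mass $V$ and are compatible as $J$ varies. By Kolmogorov's extension theorem, they are the marginals of a measure $\mu$ on $\Omega=\R\times\R^S$.

Let $\eta$ and $L(y)$ be the coordinate functions. Their laws are $\sigma$ and $\sigma_{x_s,y}$. The relations $L(y)\leq L(z)$ for $y\leq z$, and $L(y+a)=L(y)+a$, are closed conditions on two coordinates. They hold for each $L_k$, so each of them holds $\mu$-almost everywhere. Finally, \eqref{eq:straight} gives $\int_\Omega\min\{1,|L(x_t)-(t-s)\eta|\}\,\dd\mu=0$.
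\end{proof}

Let $M$ be a metric space with unique midpoints. Its \emph{modulus of convexity} is the function on $(0,2]$ given by
\[
\delta_M(\epsilon)\coloneqq\inf\left\{1-\frac{d(y,x_{1/2})}R:R>0,\ d(y,x_0)\leq R,\ d(y,x_1)\leq R,\ d(x_0,x_1)\geq\epsilon R\right\},
\]
where $x_{1/2}$ is the midpoint of $x_0$ and $x_1$. Hanner \cite{Han56} proved that in any $L^p$-space with $p\leq2$,
\[
\|f+g\|^p+\|f-g\|^p\geq(\|f\|+\|g\|)^p+\bigl|\|f\|-\|g\|\bigr|^p\,,
\]
and that the reverse inequality holds for $p\geq2$. As a consequence, for $p>1$ every $L^p$-space has modulus at least $\delta_p\coloneqq\delta_{L^p[0,1]}>0$, and $\R^2$ with the $p$-norm has modulus exactly $\delta_p$.

\begin{corollary}\label{cor:hanner}
For $x_0,x_1,y\in S^p$, put $a=D_p(y,x_0)$, $b=D_p(y,x_1)$, $m=D_p(y,x_{1/2})$ and $e=\frac12D_p(x_0,x_1)$. Then
\begin{equation}\label{eq:hanner}
\begin{aligned}
(m+e)^p+|m-e|^p&\leq a^p+b^p&&\text{if }1\leq p\leq2\,,\\
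2^p(m^p+e^p)&\leq(a+b)^p+|a-b|^p&&\text{if }p\geq2\,.
\end{aligned}
\end{equation}
The space $S^2$ is CAT(0). If $p>1$, then segments are the only geodesics in $S^p$, and $\delta_{S^p}\geq\delta_p$. If moreover $S^p\neq o+\R$, then $\delta_{S^p}=\delta_p$.
\end{corollary}
\begin{proof}
Apply Theorem~\ref{thm:log} with $s=1/2$, and let $\xi=L(y)$. By Lemma~\ref{lma:CT}, in $L^p(\Omega)$ we have
\begin{equation}\label{eq:four}
\|\xi\|=m\,,\qquad\|\eta/2\|=e\,,\qquad\|\xi+\eta/2\|\leq a\,,\qquad\|\xi-\eta/2\|\leq b\,.
\end{equation}
For $p\leq2$, apply Hanner's inequality to $\xi$ and $\eta/2$. For $p\geq2$, apply it to $\xi\pm\eta/2$, and note that $(a+b)^p+|a-b|^p$ increases in $a,b\geq0$. This proves \eqref{eq:hanner}. For $p=2$ it is the midpoint inequality that characterizes CAT(0) spaces among geodesic spaces.

Let $p>1$. If $y$ is a midpoint of $x_0$ and $x_1$, then $a=b=e$, and \eqref{eq:hanner} forces $m=0$. So midpoints, and hence geodesics, are unique. The bound $\delta_{S^p}\geq\delta_p$ follows from \eqref{eq:four}.

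Finally, take $x_0=o$ and $x_1\in S^p\setminus(o+\R)$. Then $\sigma=\sigma_{x_0,x_1}$ is not a point mass, since $\int|\lambda-c|\,\dd\sigma=D_1(x_0+c,x_1)>0$ for all $c$. Choose tent functions $g_1,g_2$ with disjoint supports and norm $1$ in $L^p(\sigma)$. Choose $f\in\mathcal C$ with slopes in $(0,1)$ that has a corner at each corner of $g_1$ and $g_2$. Then $f+\alpha g_1+\beta g_2\in\mathcal C$ for small $(\alpha,\beta)$. By Proposition~\ref{prop:flat}, $S^p$ contains an isometric copy of a ball in $\R^2$ with the $p$-norm. By scaling, $\delta_{S^p}\leq\delta_p$.
\end{proof}

\section{Metric on \texorpdfstring{$\cE^p$}{Ep} spaces}\label{sec:metric}

We return to the setting of Section~\ref{sec:pps} and fix $p\in[1,\infty)$.

\subsection{Comparison with the length element}
\begin{proposition}\label{prop:E1}
$\cE^1$ is an energy rooftop space of mass $V$ with means. Its segments are the psh geodesics, and $D_1=d_1$ is complete.
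\end{proposition}
\begin{proof}
Axiom~\ref{R1} is clear. Axiom~\ref{R2} and completeness follow from Theorem~\ref{thm:known}. Axiom~\ref{R3} follows from Lemma~\ref{lma:contr}, and \ref{R4} from Lemma~\ref{lma:F}(3) by dominated convergence. By Proposition~\ref{prop:geod}, the points of a psh geodesic are means.
\end{proof}

\begin{proposition}\label{prop:compare}
For $u,v\in\cE^1$,
\begin{equation}\label{eq:compare}
D_p(u,v)^p\leq F_p(u,v)\leq\binom{n+p}nD_p(u,v)^p\,.
\end{equation}
If $u\leq v$, then also $\int_X(v-u)^p\,\theta_v^n\leq D_p(u,v)^p$. Moreover, $\cE^p=\{u\in\cE^1:D_p(\phi,u)<\infty\}$.
\end{proposition}
\begin{proof}
By Proposition~\ref{prop:rho}(3) and Lemma~\ref{lma:F}(2), we may assume that $u\leq v$. Then $D_p(u,v)^p=\int H_{u,v}\,\dd\kappa_p$. Put $f=v-u$. Integrating Lemma~\ref{lma:F}(3) against $\kappa_p$ gives
\[
\int_Xf^p\,\theta_v^n\leq D_p(u,v)^p\leq\int_Xf^p\,\theta_u^n=F_p(u,v)\,.
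\]
For $\tau\geq0$, Lemma~\ref{lma:contr} with $w=u+\tau$ reads
\[
H_{u,v}(\tau)\geq\int_0^1(1-s)^n\int_{\{sf>\tau\}}f\,\theta_u^n\,\dd s\,.
\]
Integrate against $\kappa_p$. By Tonelli's theorem and \eqref{eq:kappa},
\[
D_p(u,v)^p\geq\int_0^1ps^{p-1}(1-s)^n\,\dd s\int_Xf^p\,\theta_u^n=\binom{n+p}n^{-1}F_p(u,v)\,.
\]
For the last claim, both sets are invariant under adding constants, so it suffices to consider $u\in\cE^1$ with $u\leq\phi$. For such $u$, membership in $\cE^p$ means that $F_p(u,\phi)<\infty$.
\end{proof}

\subsection{Identification of \texorpdfstring{$d_p$}{dp}}
We recall the definition from \cite[Sections~6.1 and~6.2]{Xia19}. For a chain $\Psi=(\psi_0\leq\dots\leq\psi_N)$ in $\cE^p$, put
\[
\len(\Psi)=\sum_{j=0}^{N-1}F_p(\psi_j,\psi_{j+1})^{1/p}\,,\qquad|\Psi|=\max_jF_p(\psi_j,\psi_{j+1})\,.
\]
For $u\leq v$, one sets $d_p(u,v)=\lim_{\delta\to0+}\inf_{|\Psi|<\delta}\len(\Psi)$, where $\Psi$ runs over the chains from $u$ to $v$. For general $u$ and $v$, one sets $d_p(u,v)^p=d_p(u\land v,u)^p+d_p(u\land v,v)^p$.

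\begin{theorem}\label{thm:equal}
We have $d_p=D_p$ on $\cE^p$.
\end{theorem}
Since $d_1(u+\tau,v)=\int|\lambda-\tau|\,\dd\sigma_{u,v}$, this is Theorem~\ref{thm:B}.
\begin{proof}
Both sides satisfy the Pythagorean formula, so we may assume that $u\leq v$. Write $D=D_p(u,v)$. By \eqref{eq:compare} and the triangle inequality for $D_p$, every chain from $u$ to $v$ has length at least $D$. It remains to find, for each $\delta>0$, a chain with $|\Psi|<\delta$ and $\len(\Psi)<D+\delta$.

\textbf{Step 1}. Assume that $v\leq u+M$ for a constant $M>0$.

Let $(u_t)$ be the psh geodesic from $u$ to $v$, and let $q_\tau=u\land(v-\tau)$. We have $q_\tau=u$ for $\tau\leq0$, and $q_\tau=v-\tau$ for $\tau\geq M$. So \eqref{eq:geod} holds for all $t\in[0,1]$, with $\tau$ restricted to $[0,M]$.

Fix $\epsilon\in(0,1)$ and a finite $\epsilon/2$-dense set $\{\tau_j\}\subseteq[0,M]$. Define $z_t$ by \eqref{eq:z} with $a_j=q_{\tau_j}+\epsilon/2$. For $k$ large enough and all $t\in[0,1]$, outside the polar set of $u$,
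\[
u_t\leq z_t\leq u_t+\epsilon\,,\qquad0\leq\dot z_t\leq M\,,\qquad0\leq\ddot z_t\leq kM^2\,.
\]
Let $W=V^{1/p}$. By \eqref{eq:compare}, $D_p(u_t,z_t)\leq\epsilon W$. Integrate \eqref{eq:speed} with $h=1-t$ against $\kappa_p$, and use Proposition~\ref{prop:seg}(3):
\[
(1-t)\|\dot z_t\|_{L^p(\theta_{z_t}^n)}\leq D_p(z_t,z_1)\leq(1-t)D+2\epsilon W\,.
\]
Put $T=1-\sqrt\epsilon$, and now let $h=T/N$. For $0\leq t\leq T-h$, Taylor's formula gives
\[
F_p(z_t,z_{t+h})^{1/p}\leq h\bigl(D+2\sqrt\epsilon\,W\bigr)+kM^2h^2W\,.
\]
Also, $F_p(u,z_0)^{1/p}\leq\epsilon W$ and $F_p(z_T,z_1)^{1/p}\leq M\sqrt\epsilon\,W$. Apply $\bullet\land v$ to the chain
\[
u\leq z_0\leq z_h\leq z_{2h}\leq\dots\leq z_T\leq z_1\,.
\]
Since $z_1\geq v$, the result is a chain $\Psi$ from $u$ to $v$. Its members differ from $u$ by bounded functions, so they lie in $\cE^p$. By Lemma~\ref{lma:F}(2), its steps obey the same bounds. Hence
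\[
\len(\Psi)\leq D+W\bigl(\epsilon+(M+2)\sqrt\epsilon+kM^2/N\bigr)\,.
\]
Choosing first $\epsilon$ small and then $N$ large makes both $\len(\Psi)-D$ and $|\Psi|$ as small as we like.

\textbf{Step 2}. In general, let $v_j=v\land(u+j)$. Then $D_p(u,v_j)\leq D$ by Theorem~\ref{thm:abstract}. By Lemma~\ref{lma:F}(1),
\[
F_p(v_j,v)\leq\int_X(v-u-j)_+^p\,\theta_u^n\,.
\]
The right-hand side tends to $0$, because $F_p(u,v)<\infty$ by \eqref{eq:compare}. For large $j$, take a chain from $u$ to $v_j$ as in Step~1 and append $v$.
\end{proof}

Together with Proposition~\ref{prop:compare}, this shows that $\int_X(v-u)^p\,\theta_v^n\leq d_p(u,v)^p$ whenever $u\leq v$. So the condition imposed in \cite[Section~6.4]{Xia19} always holds.

\begin{theorem}\label{thm:main}
All assertions of Theorem~\ref{thm:A} hold. In addition, $(\cE^p,d_p)$ satisfies the inequalities \eqref{eq:hanner}.
\end{theorem}
\begin{proof}
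Take $S=\cE^1$ and $o=\phi$. By Propositions~\ref{prop:E1} and \ref{prop:compare} and Theorem~\ref{thm:equal}, we have $(S^p,D_p)=(\cE^p,d_p)$. Part (1) is Theorem~\ref{thm:abstract}, part (2) is Proposition~\ref{prop:seg}, and part (4) is \eqref{eq:compare}.

Part (3) and \eqref{eq:hanner} follow from Corollary~\ref{cor:hanner}, once we know that $\cE^p\neq\phi+\R$. By \cite[Theorem~A]{DDNL21}, every smooth volume form of mass $V$ equals $\theta_u^n$ for some $\theta$-psh $u$ with $u-\phi$ bounded. It suffices to choose a volume form different from $\theta_\phi^n$.
\end{proof}

\subsection{Two examples}
Let $X=\mathbb P^n$, let $\theta$ be the Fubini--Study form of volume $1$, and let $\phi=0$. We use the standard toric dictionary. A torus-invariant potential corresponds to a convex function $u$ of $x_j=\log|z_j|^2$, with Legendre transform $u^*$ on the standard simplex $\Sigma$. We have $(u\land v)^*=\max\{u^*,v^*\}$ and $E(v)-E(u)=n!\int_\Sigma(u^*-v^*)$. Therefore, by \eqref{eq:Dp},
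\[
d_p(u,v)^p=n!\int_\Sigma|u^*-v^*|^p\,.
\]

\begin{example}
Let $u=\max\{0,x_1,\dots,x_n\}$ and $v=\max\{1,x_1,\dots,x_n\}$. The measure $\theta_u^n$ is carried by $\{x=0\}$, so $F_p(u,v)=1$. As $u^*-v^*=1-y_1-\dots-y_n$, we get $d_p(u,v)^p=\binom{n+p}n^{-1}$. So the second inequality in \eqref{eq:compare} is sharp for all $n$ and $p$. The first is an equality for the pair $(u,u+1)$.
\end{example}

\begin{example}\label{ex:max}
Let $n=1$, $\gamma=\max\{0,x+1\}$, $v=\max\{1,x\}$ and $u=\gamma\land v$. On $[0,1]$ we have $\gamma^*=-y$ and $v^*=y-1$, and the transform of $\max\{\gamma,v\}$ is $-1$. Since $\max\{\gamma,u\}=\gamma$,
\[
d_p\bigl(\max\{\gamma,u\},\max\{\gamma,v\}\bigr)^p=\int_0^1(1-y)^p\,\dd y=2\int_0^1(1-2y)_+^p\,\dd y=2\,d_p(u,v)^p\,.
\]
Thus $\max\{\gamma,\bullet\}$ can increase the distance between ordered potentials, for every $p$.
\end{example}

\subsection{Relation with earlier constructions}
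Assume that $\phi$ has minimal singularities. Let $d_p'$ be the metric of \cite{Gup25}, which extends those of \cite{Dar15} and \cite{DNL20}. It satisfies $d_1'=d_1$. If $u_0$ and $u_1$ are $\theta$-psh envelopes of smooth functions, then $d_p'(u_0,u_1)^p=\int_X|\dot u_0|^p\,\theta_{u_0}^n$. Its other values are obtained by decreasing approximation.

For such envelopes, apply the case $p=1$ to $u_0$ and $u_1-\tau$. This gives $\int_X|\dot u_0-\tau|\,\theta_{u_0}^n=\int|\lambda-\tau|\,\dd\sigma_{u_0,u_1}$ for all $\tau$. So $\sigma_{u_0,u_1}$ is the law of $\dot u_0$ under $\theta_{u_0}^n$, and $d_p'(u_0,u_1)=d_p(u_0,u_1)$. If $u^j$ decreases to $u$ in $\cE^p$, then $d_p(u,u^j)^p\leq F_p(u,u^j)\to0$ by dominated convergence. Hence $d_p'=d_p$ on $\cE^p$.

\section{Spaces of geodesic rays}\label{sec:rays}

A \emph{ray} is a map $\ell:[0,\infty)\to\cE^1$ with $\ell_0=\phi$ such that $(\ell_{tT})_{t\in[0,1]}$ is a psh geodesic for each $T>0$. Let $\cR^p$ be the set of rays contained in $\cE^p$, ordered pointwise. We put $(\ell+c)_t=\ell_t+ct$ and $E(\ell)=E(\ell_1)$. Then $E(\ell_t)=tE(\ell)$.

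\subsection{The energy rooftop structure}
\begin{theorem}\label{thm:rays}
Any two rays have a greatest lower bound. With this operation, $\cR^1$ is an energy rooftop space of mass $V$ with means, complete for $D_1$. Moreover,
\begin{equation}\label{eq:chordal}
D_p(\ell,\ell')=\lim_{T\to\infty}\frac1TD_p(\ell_T,\ell_T')=\sup_{T>0}\frac1TD_p(\ell_T,\ell_T')\,.
\end{equation}
\end{theorem}
\begin{proof}
For $v\in\cE^1$, let $[v]^T$ be the segment from $\phi$ to $v$, parametrized by $[0,T]$. It increases with $v$. A monotone family in $\cE^1$ with bounded energy converges for $d_1$. Inequalities pass to $d_1$-limits, since $\land$ is continuous. By Proposition~\ref{prop:seg}(4), limits of segments are segments.

\textbf{Step 1}. We construct $\ell\land\ell'$ as in \cite[Section~7.2]{Xia19}, and check the axioms.

Let $G^T=[\ell_T\land\ell_T']^T$. It lies below $\ell$ and $\ell'$ on $[0,T]$. For $T'\geq T$, this gives $G^{T'}_T\leq G^T_T$, so $G^{T'}\leq G^T$ on $[0,T]$. We have $E(G_t^T)=\frac tTE(\ell_T\land\ell_T')$ and
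\[
|E(\ell_T\land\ell_T')|\leq d_1(\phi,\ell_T)+d_1(\phi,\ell_T')=O(T)\,.
\]
So $G^T$ decreases to a ray below $\ell$ and $\ell'$. Any ray below both lies below each $G^T$. Hence the limit is the greatest lower bound $\ell\land\ell'$, and $T^{-1}E(\ell_T\land\ell_T')$ decreases to $E(\ell\land\ell')$. Replacing $\ell$ by $\ell+\tau$, we find that
\begin{equation}\label{eq:Hray}
T^{-1}H_{\ell_T,\ell_T'}(T\tau)\ \text{ increases to }\ H_{\ell,\ell'}(\tau)\quad\text{as }T\to\infty\,.
\end{equation}
Axioms~\ref{R1} and \ref{R2} are clear, and \ref{R3} passes to the limit. By Propositions~\ref{prop:rho}(4) and \ref{prop:seg}(3), the left-hand side of \eqref{eq:Hray} is at most $H_{\ell_1,\phi}(\tau/2)+H_{\phi,\ell_1'}(\tau/2)$. This proves \ref{R4}.

Formula \eqref{eq:chordal} follows from \eqref{eq:Dp}, \eqref{eq:Hray} and monotone convergence. By its last expression, a $D_1$-Cauchy sequence of rays converges at each time, and then converges for $D_1$ to the limit ray.

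\textbf{Step 2}. We construct the $s$-mean of two rays $\ell^0,\ell^1$.

Let $R^\tau=\ell^0\land(\ell^1-\tau)+s\tau$, and let $m_T$ be the $s$-mean of $(\ell_T^0,\ell_T^1)$ in $\cE^1$. Then
\[
R_T^\tau\leq\ell_T^0\land(\ell_T^1-T\tau)+sT\tau\leq m_T\,.
\]
So $z_T\coloneqq\sups_\tau R_T^\tau$ lies in $\cE^1$, and $z_T\leq m_T$. The segment $[z_T]^T$ lies above every $R^\tau$ on $[0,T]$, so its value at time $t\leq T$ is at least $z_t$. Hence $[z_T]^T$ increases with $T$. Its energy at time $t$ is at most
\begin{equation}\label{eq:mT}
\frac tTE(m_T)=t\bigl((1-s)E(\ell^0)+sE(\ell^1)\bigr)\,.
\end{equation}
It therefore converges to a ray $\ell^s$, which is an $s$-mean of $(\ell^0,\ell^1)$.
\end{proof}

Take the constant ray as base point, and write $d_p$ for the metric \eqref{eq:chordal} on $\cR^p$. Theorem~\ref{thm:abstract}, Proposition~\ref{prop:seg} and Corollary~\ref{cor:hanner} give the following.

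\begin{corollary}\label{cor:rays}
$(\cR^p,d_p,\land)$ is a complete $p$-strict rooftop metric space satisfying \eqref{eq:hanner}. For $\ell^0,\ell^1\in\cR^p$ and $s\in[0,1]$, there is a smallest ray $\ell^s$ above all the rays $\ell^0\land(\ell^1-\tau)+s\tau$, $\tau\in\R$. The curve $s\mapsto\ell^s$ is a $d_p$-geodesic from $\ell^0$ to $\ell^1$, and it is the only one if $p>1$.
\end{corollary}

By Proposition~\ref{prop:seg}(1), $E(\ell^s_t)$ equals \eqref{eq:mT}. So at each time, the energies of $[z_T]^T\leq[m_T]^T$ have the same limit, and $[m_T]^T$ also converges to $\ell^s$. In the Kähler case, $(\ell^s)_s$ is therefore the geodesic constructed by Darvas--Lu \cite{DL20}.

\subsection{Approximable rays}
Assume that $\theta=\omega$ is a Kähler form and $\phi=0$. A ray is \emph{bounded} if $|\ell_t|\leq Ct$ for some $C$. A \emph{maximal test curve} is a family $(\psi_\tau)_{\tau\in\R}$ in $\PSH(X,\omega)\cup\{-\infty\}$ with the following properties: it is decreasing, concave and left-continuous in $\tau$; it equals $0$ for $\tau\ll0$ and $-\infty$ for $\tau\gg0$; and $P[\psi_\tau]=\psi_\tau$ for all $\tau$.

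Let $P[u]_{\cI}$ be the regularized supremum of all $\omega$-psh $w\leq0$ whose multiplier ideals satisfy $\cI(cw)\subseteq\cI(cu)$ for all $c>0$. Both $P[\bullet]$ and $P[\bullet]_{\cI}$ are increasing, and by convention they fix $-\infty$. A potential $u$ is \emph{$\cI$-model} if $u=P[u]_{\cI}$. A potential of positive mass is \emph{$\cI$-good} if $P[u]=P[u]_{\cI}$. We need three known results.
\begin{enumerate}[label=(\alph*)]
\item The Legendre transform $\hat\ell_\tau=\inf_{t>0}(\ell_t-t\tau)$ is an order isomorphism from bounded rays onto maximal test curves (\cite{RWN14}, \cite{Dar17b}; see \cite[Theorem~4.1]{Dar26}).
\item The mass $\int_X\omega_u^n$ increases with $u$ (\cite{WN19}). If it is positive, then $P[P[u]]=P[u]$ (\cite[Theorem~3.12]{DDNL18a}).
\item The regularized supremum of a non-empty family of non-positive $\cI$-good $\omega$-psh functions is $\cI$-good (\cite[Chapter~7]{Xia26}).
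\end{enumerate}
Following \cite{Dar26}, we call a bounded ray \emph{approximable} if every $\hat\ell_\tau$ is $\cI$-model.

Fix bounded rays $\ell^0,\ell^1$ and $s\in(0,1)$. Put $q_{a,b}=\hat\ell^0_a\land\hat\ell^1_b$, and let $\Delta\subseteq\R^2$ be the interior of the set where $q_{a,b}\not\equiv-\infty$. Let $\tau^+\in\R$ be the supremum of $(1-s)a+sb$ over $\Delta$. For $\tau<\tau^+$, set
\[
\gamma_\tau\coloneqq\sups\{q_{a,b}:(a,b)\in\Delta,\ (1-s)a+sb>\tau\}\,.
\]
This is an analytic counterpart of the geodesics between filtrations in \cite{BLXZ23} and \cite{Reb22}.

\begin{theorem}\label{thm:approx}
The ray $\ell^s$ is bounded. We have $\hat\ell^s_\tau=P[\gamma_\tau]$ for $\tau<\tau^+$, and $\hat\ell^s_\tau=-\infty$ for $\tau>\tau^+$. If $\ell^0$ and $\ell^1$ are approximable, then so is $\ell^s$.
\end{theorem}
\begin{proof}
\textbf{Step 1}. We translate the extremal property of $\ell^s$.

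Means are increasing in the endpoints, so a bound $|\ell^i_t|\leq Ct$ for $i=0,1$ passes to $\ell^s$. Likewise, the rooftop of two bounded rays is bounded. The termwise rooftop of two maximal test curves is again one: it is clearly decreasing, concave and left-continuous, and its members are fixed by $P[\bullet]$ because $P[\bullet]$ is increasing. So by (a), the test curve of $\ell^0\land(\ell^1-c)+sc$ is $\tau\mapsto q_{\tau-sc,\,\tau+(1-s)c}$. By Corollary~\ref{cor:rays}, $\hat\ell^s$ is the smallest maximal test curve $\psi$ such that
\begin{equation}\label{eq:tc}
\psi_{(1-s)a+sb}\geq q_{a,b}\quad\text{for all }(a,b)\in\R^2\,.
\end{equation}

\textbf{Step 2}. We identify this test curve.

The family $q_{a,b}$ is decreasing and concave in $(a,b)$, and it vanishes for $a,b\ll0$. In particular, $\Delta$ is convex. Given $(a,b)\in\Delta$, take $(a',b')\in\Delta$ with $a'>a$ and $b'>b$. Concavity gives $q_{a,b}\geq(1-\epsilon)q_{a',b'}$ for small $\epsilon>0$. By (b), the mass of $q_{a,b}$ is at least $\epsilon^n\int_X\omega^n>0$.

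It follows that $\gamma_\tau$ has positive mass, is decreasing and concave in $\tau<\tau^+$, and vanishes for $\tau\ll0$. Define $\psi_\tau=P[\gamma_\tau]$ for $\tau<\tau^+$, $\psi_{\tau^+}=\inf_{\tau<\tau^+}\psi_\tau$, and $\psi_\tau=-\infty$ for $\tau>\tau^+$. The operator $P[\bullet]$ is increasing and concave, so $\psi$ is decreasing and concave. For $\tau<\tau^+$, concavity shows that the $\omega$-psh functions $\inf_{\tau'<\tau}\psi_{\tau'}$ and $\psi_\tau$ agree almost everywhere, hence everywhere. Each $\psi_\tau$ is fixed by $P[\bullet]$: use (b) for $\tau<\tau^+$, and monotonicity for $\tau=\tau^+$. Thus $\psi$ is a maximal test curve.

If $q_{a,b}\not\equiv-\infty$, then $(a-\epsilon,b-\epsilon)\in\Delta$ for all $\epsilon>0$. So $q_{a,b}\leq\psi_\tau$ for all $\tau<(1-s)a+sb$, and left-continuity gives \eqref{eq:tc}. Conversely, a maximal test curve satisfying \eqref{eq:tc} lies above $\gamma_\tau$, hence above $P[\gamma_\tau]$, for $\tau<\tau^+$. By left-continuity it lies above $\psi$. Therefore $\psi=\hat\ell^s$.

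\textbf{Step 3}. Assume that $\ell^0$ and $\ell^1$ are approximable.

For $(a,b)\in\Delta$, the function $P[q_{a,b}]_{\cI}$ lies below both $\hat\ell^0_a$ and $\hat\ell^1_b$. So
\[
q_{a,b}\leq P[q_{a,b}]\leq P[q_{a,b}]_{\cI}\leq q_{a,b}\,,
\]
and $q_{a,b}$ is $\cI$-good. By (c), so is $\gamma_\tau$ for $\tau<\tau^+$. Thus $\psi_\tau=P[\gamma_\tau]_{\cI}$, which is $\cI$-model because $P[\bullet]_{\cI}$ is idempotent (\cite{DX22}). Finally, $P[\psi_{\tau^+}]_{\cI}\leq\psi_\tau$ for all $\tau<\tau^+$, so $\psi_{\tau^+}$ is $\cI$-model as well.
\end{proof}

\begin{thebibliography}{DDNL18b}

\bibitem[Ber09]{Ber09} B. Berndtsson, \emph{Probability measures related to geodesics in the space of Kähler metrics}, arXiv:0907.1806.

\bibitem[BLXZ23]{BLXZ23} H. Blum, Y. Liu, C. Xu, Z. Zhuang, \emph{The existence of the Kähler--Ricci soliton degeneration}, Forum Math. Pi 11 (2023), e9.

\bibitem[BEGZ10]{BEGZ10} S. Boucksom, P. Eyssidieux, V. Guedj, A. Zeriahi, \emph{Monge--Ampère equations in big cohomology classes}, Acta Math. 205 (2010), 199--262.

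\bibitem[CC02]{CC02} E. Calabi, X. X. Chen, \emph{The space of Kähler metrics II}, J. Differential Geom. 61 (2002), 173--193.

\bibitem[CCHO20]{CCHO20} J. Chalopin, V. Chepoi, H. Hirai, D. Osajda, \emph{Weakly modular graphs and nonpositive curvature}, Mem. Amer. Math. Soc. 268 (2020).

\bibitem[CM15]{CM15} H. Chen, C. Maclean, \emph{Distribution of logarithmic spectra of the equilibrium energy}, Manuscripta Math. 146 (2015), 365--394.

\bibitem[Chen00]{Chen00} X. X. Chen, \emph{The space of Kähler metrics}, J. Differential Geom. 56 (2000), 189--234.

\bibitem[CT80]{CT80} M. G. Crandall, L. Tartar, \emph{Some relations between nonexpansive and order preserving mappings}, Proc. Amer. Math. Soc. 78 (1980), 385--390.

\bibitem[Dar15]{Dar15} T. Darvas, \emph{The Mabuchi geometry of finite energy classes}, Adv. Math. 285 (2015), 182--219.

\bibitem[Dar17a]{Dar17a} T. Darvas, \emph{The Mabuchi completion of the space of Kähler potentials}, Amer. J. Math. 139 (2017), 1275--1313.

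\bibitem[Dar17b]{Dar17b} T. Darvas, \emph{Weak geodesic rays in the space of Kähler potentials and the class $\mathcal E(X,\omega)$}, J. Inst. Math. Jussieu 16 (2017), 837--858.

\bibitem[Dar19]{Dar19} T. Darvas, \emph{Geometric pluripotential theory on Kähler manifolds}, Contemp. Math. 735 (2019), 1--104.

\bibitem[Dar26]{Dar26} T. Darvas, \emph{A decade of metric geometry in the space of Kähler metrics}, arXiv:2604.18981.

\bibitem[DDNL18a]{DDNL18a} T. Darvas, E. Di Nezza, C. H. Lu, \emph{Monotonicity of nonpluripolar products and complex Monge--Ampère equations with prescribed singularity}, Anal. PDE 11 (2018), 2049--2087.

\bibitem[DDNL18b]{DDNL18b} T. Darvas, E. Di Nezza, C. H. Lu, \emph{$L^1$ metric geometry of big cohomology classes}, Ann. Inst. Fourier 68 (2018), 3053--3086.

\bibitem[DDNL21]{DDNL21} T. Darvas, E. Di Nezza, C. H. Lu, \emph{Log-concavity of volume and complex Monge--Ampère equations with prescribed singularity}, Math. Ann. 379 (2021), 95--132.

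\bibitem[DDNL23]{DDNL23} T. Darvas, E. Di Nezza, C. H. Lu, \emph{Relative pluripotential theory on compact Kähler manifolds}, arXiv:2303.11584.

\bibitem[DL20]{DL20} T. Darvas, C. H. Lu, \emph{Geodesic stability, the space of rays, and uniform convexity in Mabuchi geometry}, Geom. Topol. 24 (2020), 1907--1967.

\bibitem[DR16]{DR16} T. Darvas, Y. A. Rubinstein, \emph{Kiselman's principle, the Dirichlet problem for the Monge--Ampère equation, and rooftop obstacle problems}, J. Math. Soc. Japan 68 (2016), 773--796.

\bibitem[DX22]{DX22} T. Darvas, M. Xia, \emph{The closures of test configurations and algebraic singularity types}, Adv. Math. 397 (2022), 108198.

\bibitem[DNL20]{DNL20} E. Di Nezza, C. H. Lu, \emph{$L^p$ metric geometry of big and nef cohomology classes}, Acta Math. Vietnam. 45 (2020), 53--69.

\bibitem[Gup23]{Gup23} P. Gupta, \emph{A complete metric topology on relative low energy spaces}, Math. Z. 303 (2023).

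\bibitem[Gup24]{Gup24} P. Gupta, \emph{Finite energy geodesic rays in big cohomology classes}, arXiv:2406.07669.

\bibitem[Gup25]{Gup25} P. Gupta, \emph{Complete geodesic metrics in big classes}, Trans. Amer. Math. Soc. 378 (2025), 4129--4172.

\bibitem[Han56]{Han56} O. Hanner, \emph{On the uniform convexity of $L^p$ and $l^p$}, Ark. Mat. 3 (1956), 239--244.

\bibitem[Hir18]{Hir18} H. Hirai, \emph{Uniform modular lattices and affine buildings}, arXiv:1801.00240.

\bibitem[Kis78]{Kis78} C. O. Kiselman, \emph{The partial Legendre transformation for plurisubharmonic functions}, Invent. Math. 49 (1978), 137--148.

\bibitem[Lem22]{Lem22} L. Lempert, \emph{To the geometry of spaces of plurisubharmonic functions on a Kähler manifold}, arXiv:2201.12445.

\bibitem[Reb22]{Reb22} R. Reboulet, \emph{Plurisubharmonic geodesics in spaces of non-Archimedean metrics of finite energy}, J. Reine Angew. Math. 793 (2022), 59--103.

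\bibitem[RebWN]{RebWN} R. Reboulet, D. Witt Nyström, \emph{Infinite-dimensional flats in the space of positive metrics on an ample line bundle}, preprint.

\bibitem[RWN14]{RWN14} J. Ross, D. Witt Nyström, \emph{Analytic test configurations and geodesic rays}, J. Symplectic Geom. 12 (2014), 125--169.

\bibitem[Tru22]{Tru22} A. Trusiani, \emph{$L^1$ metric geometry of potentials with prescribed singularities on compact Kähler manifolds}, J. Geom. Anal. 32 (2022), Paper No.~37.

\bibitem[WN19]{WN19} D. Witt Nyström, \emph{Monotonicity of non-pluripolar Monge--Ampère masses}, Indiana Univ. Math. J. 68 (2019), 579--591.

\bibitem[Xia19]{Xia19} M. Xia, \emph{Mabuchi geometry of big cohomology classes with prescribed singularities}, arXiv:1907.07234, revised version.

\bibitem[Xia26]{Xia26} M. Xia, \emph{Singularities in global pluripotential theory}, arXiv:2611.33697.

\end{thebibliography}

\end{document}
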